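\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lul}{L^1_{ul}}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[A short proof of monotonicity and rigidity]{A short proof of monotonicity and rigidity for a Gross-Pitaevskii system with uniform limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Gibbons' conjecture for two competing Gross-Pitaevskii equations, a theorem of Farina, Sciunzi and Soave. Boundedness, smoothness, monotonicity, $1$-dimensional symmetry and uniqueness all follow from one convolution identity.
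\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the symmetry and monotonicity of solutions to
\begin{equation}\tag{$P$}\label{system}
\begin{cases}
-\Delta u =u-u^3-\Lambda uv^2& \text{in}\quad\R^N  \\
-\Delta v =v-v^3-\Lambda u^2v& \text{in}\quad\R^N  \\
\quad u,v \ge 0 &  \text{in}\quad\R^N.
\end{cases}
\end{equation}
For $\Lambda>1$ the system describes a mixture of two immiscible Bose-Einstein condensates, and a domain wall is a solution joining the pure phases $(0,1)$ and $(1,0)$. On the real line, a wall with monotone components was constructed in \cite{ABCP}, and its uniqueness among monotone walls was obtained in \cite{AS}.

In higher dimension one expects a wall to be flat as soon as the pure phases are reached uniformly. For the Allen-Cahn equation this is Gibbons' conjecture, settled in \cite{BBG,BHM,Fa}. For \eqref{system} it is the main result of Farina, Sciunzi and Soave \cite[Theorem 1.1]{FSS}, of which we give a simpler proof.

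\begin{theorem}\label{thm: main}
Suppose that $N \ge 1$ and $\Lambda >1$, that $u,v \in L^3_{loc}(\R^N)$ solve \eqref{system} in the sense of distributions, and that, uniformly in $x'\in\R^{N-1}$,
\begin{equation}\tag{$h_\infty$}\label{limits}
\lim_{x_N\to+\infty}(u,v)(x',x_N)=(1,0),\qquad
\lim_{x_N\to-\infty}(u,v)(x',x_N)=(0,1).
\end{equation}
Then $u$ and $v$ are smooth functions of $x_N$ alone, with $\pa_N u>0$ and $\pa_N v<0$ everywhere.
\end{theorem}

The same argument yields uniqueness, which in \cite{FSS} is deduced from the result of \cite{AS}.

\begin{cor}\label{cor: uniqueness}
For given $N\ge1$ and $\Lambda>1$, any two solutions as in Theorem \ref{thm: main} are translates of each other.
\end{cor}

Our starting point is a representation of the solution as an average. For $k>0$, let
\[
G_k(x):=k\int_0^{\infty} e^{-kt}p_t(x)\,dt,\qquad p_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)},
\]
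be the Bessel kernel, that is, the kernel of $(1-\Delta/k)^{-1}$, and let
\[
\Phi_k(a,b):=(a,b)+\frac1k\big(a-a^3-\Lambda ab^2,\ b-b^3-\Lambda a^2b\big).
\]

\begin{theorem}\label{thm: bounds}
Suppose that $N\ge1$ and $\Lambda>0$, and that $u,v\in L^3_{loc}(\R^N)$ solve \eqref{system} in the sense of distributions. Then $U:=(u,-v)$ is smooth, has bounded derivatives of every order, takes values in the square $Q:=[0,1]\times[-1,0]$, and satisfies
\begin{equation}\label{representation}
U=G_k*\Phi_k(U)\qquad\text{in $\R^N$, for every $k>0$.}
\end{equation}
\end{theorem}

\begin{remark}
1) The bounds and the smoothness are known from \cite[Theorem 1.3]{FSS}. Here they come from \eqref{representation} with $k=2$, while Theorem \ref{thm: main} comes from \eqref{representation} with $k=2\Lambda+4$.

2) As noticed in \cite{FSS}, the bounds $0\le u,v\le1$ make \eqref{limits} equivalent to the uniform convergence $u-v\to\pm1$ as $x_N\to\pm\infty$.
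\end{remark}

Let us compare our argument with the earlier ones. In \cite{FSS}, boundedness is derived from Kato's inequality and a lemma of Brezis \cite{Br}. Monotonicity in $x_N$ is then proved by moving planes: the planes are started by means of coupled energy estimates and an iteration lemma from \cite{FMS}, and are moved by means of limits of translates, the strong maximum principle and Hopf's lemma. Symmetry requires a second round of compactness and energy estimates, for the linearized system, and a second continuity argument, on the sphere of directions. We know of no other proof in the literature. The same method was extended to condensates with a Rabi coupling in \cite{AFN}.

We compare $U$ with its translates instead of its reflections. This is the sliding method of Berestycki and Nirenberg \cite{BN}, and its use in all upward directions is taken from the proof of the scalar Gibbons' conjecture by Berestycki, Hamel and Monneau \cite{BHM}; see also \cite{FV}. For related systems on the real line, sliding gives uniqueness in \cite{AFN} and monotonicity in \cite{WZ}. In its usual form the method relies on a maximum principle in unbounded domains, and on the strong maximum principle applied to a limit of translates. Identity \eqref{representation} reduces the first of these steps to an inequality $m\le\theta m$ with $\theta<1$, and the second one to a telescoping sum, which quantifies the observation of \cite{BHM} that a periodic function cannot have two different limits. As a result, we need none of the tools listed in the previous paragraph, no elliptic regularity theory, and only one continuity argument.

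The devices behind \eqref{representation} are classical. Changing the sign of one component makes a competitive pair cooperative, and adding a linear term makes the nonlinearity increasing, as in monotone iteration \cite{Sa}. Symmetry proofs by moving planes in integral form are found in \cite{CLO} and, for Bessel kernels, in \cite{MC}; sliding for scalar convolution equations is found in \cite{Co}. The local $L^3$ estimate below is a standard test function argument, see \cite{MP}. None of the results of these papers is used in the proofs.

\textbf{Structure of the paper.} Theorem \ref{thm: bounds} is proved in Section \ref{sec: bounds}. In Section \ref{sec: monot} we show that $U$ lies below each of its upward translates. Theorem \ref{thm: main} and Corollary \ref{cor: uniqueness} are deduced in Section \ref{sec: sym}.

\section{Universal bounds}\label{sec: bounds}

The heat kernel $p_t$ is positive and radially decreasing, with $\int p_t=1$, $\int|\nabla p_t|=C_Nt^{-1/2}$ and $\widehat{p_t}(\xi)=e^{-t|\xi|^2}$. Integration in $t$ gives, for all $k,R>0$,
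\[
\inf_{B_R}G_k>0,\qquad \int_{\R^N}G_k=1,\qquad \nabla G_k\in L^1(\R^N),\qquad
\widehat{G_k}(\xi)=\frac1{1+|\xi|^2/k}.
\]
Let $\Lul$ be the space of functions $f$ with $\sup_y\int_{B_1(y)}|f|<\infty$. We recall that
\begin{equation}\label{inversion}
w,f\in\Lul,\quad w-\tfrac1k\Delta w=f\ \text{ in $\mathcal D'(\R^N)$}\qquad\Longrightarrow\qquad w=G_k*f\ \text{ a.e.}
\end{equation}
Indeed, by Fubini's theorem $G_k*f$ belongs to $\Lul$ and solves the same equation as $w$. Their difference $z$ is thus a tempered distribution with $(1+|\xi|^2/k)\widehat z=0$, and so it vanishes.

\begin{proof}[Proof of Theorem \ref{thm: bounds}]
Fix a non-negative function in $C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $\varphi$ be any of its translates. Since $\Delta(\varphi^3)=\varphi\,(3\varphi\Delta\varphi+6|\nabla\varphi|^2)$, testing the first equation with $\varphi^3$ and dropping the term $\Lambda uv^2\varphi^3\ge0$ gives
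\[
\int (u\varphi)^3\le\int u\,\big(\varphi^3+\Delta(\varphi^3)\big)\le C\int u\varphi\le C|B_2|^{2/3}\Big(\int(u\varphi)^3\Big)^{1/3},
\]
with $C$ independent of the translation. Hence $u^3\in\Lul$, and likewise $v^3\in\Lul$. By Young's inequality the components of $U$ and $\Phi_k(U)$ are in $\Lul$. The equations in \eqref{system} read $U-\frac1k\Delta U=\Phi_k(U)$, so \eqref{inversion} shows that \eqref{representation} holds a.e.

Now take $k=2$. As $u\ge0$, the first component of $\Phi_2(U)$ is at most
\[
\tfrac12(3u-u^3)=1-\tfrac12(u-1)^2(u+2)\le1 .
\]
Averaging against $G_2$ we get $u\le1$, and $v\le1$ follows by exchanging the roles of $u$ and $v$. Thus $U\in Q$ a.e.

Finally, if $U\in W^{j,\infty}(\R^N)$ for some $j\ge0$, then $\pa_iU=(\pa_iG_2)*\Phi_2(U)\in W^{j,\infty}(\R^N)$ for each $i$, because $\Phi_2$ is a polynomial. By induction, $U$ has a smooth representative with bounded derivatives of every order. For this representative both sides of \eqref{representation} are continuous, and hence agree everywhere.
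\end{proof}

\section{Monotonicity in all upward directions}\label{sec: monot}

From now on $\Lambda>1$. Inequalities and positive parts in $\R^2$ are understood componentwise, $\|\cdot\|$ is the maximum norm of $\R^2$, and $\one:=(1,1)$. We write
\[
U_h(x):=U(x+h),\qquad H:=\{h\in\R^N: h_N>0\}.
\]

\begin{prop}\label{prop: monot}
If $(u,v)$ is as in Theorem \ref{thm: main} and $U=(u,-v)$, then $U\le U_h$ in $\R^N$ for every $h\in H$.
\end{prop}

We fix $k=2\Lambda+4$, and set $G:=G_k$, $\Phi:=\Phi_k$. The two properties of $\Phi$ that we need can be read from
\[
D\Phi(a,b)=I+\frac1k
\begin{pmatrix}1-3a^2-\Lambda b^2&-2\Lambda ab\\ -2\Lambda ab&1-3b^2-\Lambda a^2\end{pmatrix}.
\]
First, on $Q$ the diagonal entries of $D\Phi$ are at least $1-(2+\Lambda)/k=1/2$, and the other two are non-negative. Therefore
\begin{equation}\label{increasing}
\Phi(B)-\Phi(A)\ge\tfrac12(B-A)\ge0\qquad\text{if $A,B\in Q$ and $A\le B$.}
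\end{equation}
Second, let $P_-:=(0,-1)$ and $P_+:=(1,0)$ be the least and the greatest point of $Q$. At both points $D\Phi$ is diagonal, with entries $1-2/k$ and $1-(\Lambda-1)/k$, which lie in $(0,1)$ since $\Lambda>1$. By continuity of $D\Phi$, there are $\theta\in(0,1)$ and $\delta\in(0,1/4]$ such that, on the corner squares $Q_\pm:=\{A\in Q:\|A-P_\pm\|\le\delta\}$,
\begin{equation}\label{contraction}
\|\Phi(B)-\Phi(A)\|\le\theta\|B-A\|\qquad\text{if $A,B\in Q_-$ or $A,B\in Q_+$.}
\end{equation}

\begin{lem}\label{lem: comparison}
Let $U,V:\R^N\to Q$ be continuous, with $U=G*\Phi(U)$ and $V=G*\Phi(V)$. Suppose that at each $x\in\R^N$
\[
U(x)\le V(x),\qquad\text{or}\qquad U(x)\in Q_-,\qquad\text{or}\qquad V(x)\in Q_+ .
\]
Then $U\le V$ in $\R^N$, and moreover
\begin{equation}\label{mean value}
V-U\ge\tfrac12\,G*(V-U)\qquad\text{in $\R^N$.}
\end{equation}
\end{lem}

\begin{proof}
Let $D:=(U-V)^+$ and $m:=\sup\|D\|\le1$. We claim that
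\[
\Phi(U)\le\Phi(V)+\theta m\one\qquad\text{in $\R^N$.}
\]
Where $U\le V$, this follows from \eqref{increasing}. Where $U\in Q_-$, the point $U-D=\min\{U,V\}$ lies between $P_-$ and $U$, hence in $Q_-$, and by \eqref{contraction} and \eqref{increasing}
\[
\Phi(U)\le\Phi(U-D)+\theta m\one\le\Phi(V)+\theta m\one .
\]
Where $V\in Q_+$, the point $V+D=\max\{U,V\}$ lies between $V$ and $P_+$, hence in $Q_+$, and
\[
\Phi(U)\le\Phi(V+D)\le\Phi(V)+\theta m\one .
\]
This proves the claim. Convolving it with $G$ we get $U\le V+\theta m\one$, so that $m\le\theta m$ and $m=0$. Thus $U\le V$, and \eqref{mean value} follows from $V-U=G*(\Phi(V)-\Phi(U))$ and \eqref{increasing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: monot}]
By Theorem \ref{thm: bounds}, $U$ and its translates are Lipschitz continuous solutions of \eqref{representation} with values in $Q$. By \eqref{limits}, there is $M>0$ such that
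\begin{equation}\label{tails}
U(x)\in Q_-\quad\text{if $x_N\le-M$},\qquad U(x)\in Q_+\quad\text{if $x_N\ge M$}.
\end{equation}
The set
\[
Z:=\{h\in H:\ U\le U_h\ \text{in $\R^N$}\}
\]
is closed in $H$. By Lemma \ref{lem: comparison} it contains every $h$ with $h_N\ge2M$, since for such $h$ at each point either $U\in Q_-$ or $U_h\in Q_+$. As $H$ is connected, it remains to show that $Z$ is open.

Let $h\in Z$ and $W:=U_h-U\ge0$. Choose an integer $n$ with $nh_N\ge2M+1$, and let $\gamma>0$ be the infimum of $G$ on $B_{n|h|+1}$. By \eqref{mean value},
\[
W(x)\ge\frac\gamma2\int_{B_1(x+jh)}W=\frac\gamma2\int_{B_1(x)}\big(U_{(j+1)h}-U_{jh}\big)
\qquad\text{for $j=-n,\dots,n-1$.}
\]
If $|x_N|\le M$, then $U_{nh}\in Q_+$ and $U_{-nh}\in Q_-$ on $B_1(x)$, so that $U_{nh}-U_{-nh}\ge(1-2\delta)\one\ge\frac12\one$ there. Summing over $j$, we obtain
\[
2n\,W(x)\ge\frac\gamma2\int_{B_1(x)}\big(U_{nh}-U_{-nh}\big)\ge\frac{\gamma|B_1|}{4}\,\one
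\qquad\text{whenever $|x_N|\le M$.}
\]
This lower bound does not depend on $x$, and $U$ is Lipschitz continuous. Hence, for every $\ell\in H$ close enough to $h$, we still have $U\le U_\ell$ in the slab $\{|x_N|\le M\}$. Below the slab $U\in Q_-$, and above it $U_\ell\in Q_+$. Lemma \ref{lem: comparison} then gives $\ell\in Z$.
\end{proof}

\section{$1$-dimensional symmetry}\label{sec: sym}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: main}]
Smoothness is part of Theorem \ref{thm: bounds}. By Proposition \ref{prop: monot} and continuity, $U\le U_h$ also when $h_N=0$. Using both $h$ and $-h$ we find $U=U_h$ for all such $h$, so $U$ is a function of $x_N$ alone.

Proposition \ref{prop: monot} also gives $\pa_NU\ge0$. Applying \eqref{mean value} with $V=U_{te_N}$, dividing by $t$ and letting $t\to0^+$, we get by dominated convergence
\[
\pa_NU\ge\tfrac12\,G*\pa_NU .
\]
By \eqref{limits}, neither component of $\pa_NU=(\pa_Nu,-\pa_Nv)$ vanishes identically. Since $G>0$, both are positive everywhere.
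\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: uniqueness}]
Let $U=(u,-v)$ and $V=(\tilde u,-\tilde v)$ correspond to two solutions, which we regard as functions on $\R$. The closed set $T:=\{\tau\in\R:U\le V(\cdot+\tau)\}$ contains all large $\tau$ by Lemma \ref{lem: comparison}, and is bounded below by \eqref{limits}. We translate $V$ so that $\min T=0$, and then choose $M$ so that \eqref{tails} holds for both $U$ and $V$.

By \eqref{mean value}, each component of $V-U$ is either identically zero or positive everywhere. If both were positive, we would have $U\le V(\cdot-\eps)$ on $[-M,M+1]$ for some $\eps\in(0,1)$, and Lemma \ref{lem: comparison} would give $-\eps\in T$, which is impossible. Hence $u\equiv\tilde u$ or $v\equiv\tilde v$. In the first case, the first equation of \eqref{system} gives $u(v^2-\tilde v^2)\equiv0$. As $u$ is non-negative and strictly increasing, it is positive, and so $v\equiv\tilde v$. The second case is handled in the same way with the second equation.
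\end{proof}

\end{document}
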